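\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{An elementary proof of the Gardiner--Manolaki theorem on Taylor series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gardiner and Manolaki proved that, for a holomorphic function on the unit
disc, the limit of a subsequence of its Taylor polynomials equals its
nontangential limit at almost every boundary point where both exist. Their
argument passes through the Martin boundary and the minimal fine topology. We
give a short, self-contained proof based on the Poisson integral, the maximum
principle and Cauchy's theorem.
\end{abstract}

\section{Introduction}

\footnotetext{\noindent 2020 \textit{Mathematics Subject Classification }
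30B30, 30K05, 31A05.}
Throughout, $f$ is holomorphic on the unit disc $\mathbb{D}$, its Taylor
polynomial of degree $n$ at $0$ is $S_n$, and $\sigma$ is arc length measure on
the unit circle $\mathbb{T}$, normalized to have mass $1$. If the whole
sequence $(S_n)$ converges at a point of $\mathbb{T}$, then Abel's theorem
identifies its limit with the nontangential limit of $f$ there. Subsequences
have far more freedom: Nestoridis \cite{Ne} found functions whose Taylor
polynomials approximate every continuous function on every proper closed arc of
$\mathbb{T}$. The following theorem of Gardiner and Manolaki (Theorem 1 of
\cite{GM}) shows that this freedom is lost, up to a null set, where $f$ has
nontangential limits.

\begin{theorem}
\label{main}Let $(S_{n_k})$ be any subsequence of $(S_n)$. Let $E$ be the set
of points $\zeta\in\mathbb{T}$ at which $(S_{n_k}(\zeta))$ has a finite limit
$S(\zeta)$, and let $F$ be the set of points $\zeta\in\mathbb{T}$ at which $f$
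has a finite nontangential limit $f(\zeta)$. Then $S(\zeta)=f(\zeta)$ for
$\sigma$-almost every $\zeta\in E\cap F$.
\end{theorem}

Radial limits would not suffice here, as is explained in \cite{GM}. The theorem
contains the earlier result of Gardiner \cite{Ga} that a universal Taylor
series on $\mathbb{D}$ has nontangential limits almost nowhere. For related
results in Hardy and Bergman spaces, see Beise and M\"{u}ller \cite{BM}.

The proof in \cite{GM} combines conformal mapping, the F. and M. Riesz theorem
and Bernstein's lemma with a convergence theorem for harmonic measures, which
is in turn derived from the theory of minimal thinness at the Martin boundary.
The extension to Dirichlet series in \cite{GM2} rests on the same convergence
theorem, and we know of no published proof that avoids it. We will neither use
nor reprove that theorem, and the other tools just listed will not be needed
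either. Their place is taken by a direct estimate for $f-S_{n_k}$.

To state it, we write
\begin{equation*}
\Gamma(\zeta)=\{z\in\mathbb{D}:|z-\zeta|\leq 4(1-|z|)\}\qquad(\zeta\in\mathbb{T})
\end{equation*}
and, for a non-empty compact set $K\subset\mathbb{T}$,
\begin{equation*}
d_K(\xi)=\tfrac13\,\mathrm{dist}(\xi,K),\qquad
\omega_K=\{r\xi:\xi\in\mathbb{T},\ 0\leq r<1-d_K(\xi)\}.
\end{equation*}
The sawtooth domain $\omega_K$ contains $\{|z|<1/3\}$, and its boundary meets
$\mathbb{T}$ exactly in $K$. If $r\xi\in\overline{\omega}_K$ and $\zeta$ is a
point of $K$ nearest to $\xi$, then
$|r\xi-\zeta|\leq(1-r)+3d_K(\xi)\leq4(1-r)$. Hence
\begin{equation}
\overline{\omega}_K\cap\mathbb{D}\subset\bigcup_{\zeta\in K}\Gamma(\zeta).
\label{saw}
\end{equation}

\begin{theorem}
\label{tool}Let $K\subset\mathbb{T}$ be compact, with $\sigma(K)>0$. Suppose
that, for every $\zeta\in K$,
\begin{equation}
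|f|\leq1\text{ on }\Gamma(\zeta)\quad\text{and}\quad
|S_{n_k}(\zeta)|\leq1\text{ for all }k.  \label{hyp}
\end{equation}
Then there is a compact set $L\subset K$, with $\sigma(L)>0$, such that for all
large $k$
\begin{equation*}
|f(z)-S_{n_k}(z)|\leq2|z|^{n_k/4}\qquad(z\in\omega_L).
\end{equation*}
\end{theorem}

Theorem \ref{main} follows from this by integrating around $\partial\omega_L$.
Theorem \ref{tool} comes from one application of the maximum principle. The
barrier is a Poisson integral whose normal derivative is small on $L$, and the
main point is that the integrability of this derivative can be read off from an
elementary inequality for polynomials.

From \cite{GM} we keep the reduction to a sawtooth domain, the plan of bounding
the remainders on a smaller domain, and the comparison of
$n_k^{-1}\log|f-S_{n_k}|$ with $\frac12\log|z|$. Estimates resembling Theorem
\ref{tool} at a single boundary point, under stronger hypotheses there, were
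obtained by minimal thinness in \cite{GM2}. The polynomial inequality is a weak
form of one used by Rivlin \cite{Ri}. We also use Marcinkiewicz's classical
integral of the distance function (see Chapter I of \cite{St}), and the idea of
a Poisson integral as a barrier on a sawtooth domain is familiar from
Calder\'{o}n's proof of the local Fatou theorem (see Chapter VII of \cite{St}).
The forms of these facts that we need are proved below.

\section{Proof of Theorem \protect\ref{main}}

We write $R_k=f-S_{n_k}$, and assume that $S\neq f$ on a subset of $E\cap F$ of
positive measure. For each $\zeta\in E\cap F$ the function $f$ is bounded on
$\Gamma(\zeta)$ and the sequence $(S_{n_k}(\zeta))$ is bounded. Thus, after
multiplying $f$ by one of the constants $\pm1/m$, $\pm i/m$
$(m\in\mathbb{N})$, we can find a compact set $K\subset E\cap F$ of positive
measure on which (\ref{hyp}) holds and $\mathrm{Re}(f-S)>0$. Let $L$ be the set
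provided by Theorem \ref{tool}.

We parametrize $\partial\omega_L$ by $\gamma(t)=\rho(t)e^{it}$, where
$\rho(t)=1-d_L(e^{it})$. Since $\rho$ is Lipschitz and $\rho\geq1/3$, the
function $\gamma'/\gamma=i+\rho'/\rho$ is defined almost everywhere and is
bounded. It equals $i$ at almost every $t$ for which $e^{it}\in L$, because
$\rho$ attains its maximum at such points. As $R_k(z)/z$ is holomorphic on
$\mathbb{D}$, Cauchy's theorem gives
\begin{equation*}
\int_0^{2\pi}R_k(s\gamma(t))\,\frac{\gamma'(t)}{\gamma(t)}\,dt=0\qquad(0<s<1).
\end{equation*}
Here $s\gamma(t)\in\omega_L$, so $|R_k(s\gamma(t))|\leq2$ for all large $k$,
uniformly in $s$ and $t$. We let first $s\rightarrow1$ and then
$k\rightarrow\infty$. If $e^{it}\in L$, the iterated limit of
$R_k(s\gamma(t))$ is $f(e^{it})-S(e^{it})$. Otherwise $\gamma(t)\in\mathbb{D}$
and this limit is $0$. Two applications of dominated convergence now yield
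\begin{equation*}
\int_L(f-S)\,d\sigma=0.
\end{equation*}
This is impossible, since $\sigma(L)>0$ and $\mathrm{Re}(f-S)>0$ on $L$. It
remains to prove Theorem \ref{tool}.

\section{Proof of Theorem \protect\ref{tool}}

For a bounded Borel function $h\geq0$ on $\mathbb{T}$, and for
$z\in\mathbb{D}$ and $\zeta\in\mathbb{T}$, let
\begin{equation*}
P[h](z)=\int_{\mathbb{T}}\frac{1-|z|^2}{|\xi-z|^2}\,h(\xi)\,d\sigma(\xi),\qquad
I[h](\zeta)=\int_{\mathbb{T}}\frac{h(\xi)}{|\xi-\zeta|^2}\,d\sigma(\xi).
\end{equation*}
If $z\in\Gamma(\zeta)$ and $\xi\in\mathbb{T}$, then
$|\xi-\zeta|\leq|\xi-z|+4(1-|z|)\leq5|\xi-z|$, so
\begin{equation}
P[h](z)\leq50\,(1-|z|)\,I[h](\zeta)\qquad(z\in\Gamma(\zeta)).  \label{cone}
\end{equation}
We recall also that, by subharmonicity, a polynomial $p$ satisfying
$\log|p|\leq h$ on $\mathbb{T}$ satisfies $\log|p|\leq P[h]$ on $\mathbb{D}$.

The function $g$ in the next result serves as a substitute for the Green
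function of the complement of $K$.

\begin{proposition}
\label{prop}Let $K\subset\mathbb{T}$ be non-empty and compact. For each $k$ let
$p_k$ be a polynomial of degree at most $n_k$, where $n_k\geq1$, such that
$|p_k|\leq1$ on $K$. If the function
\begin{equation*}
g=\sup_k\frac{1}{n_k}\log^+|p_k|
\end{equation*}
is bounded on $\mathbb{T}$, then $\int_KI[g+d_K]\,d\sigma\leq1$.
\end{proposition}

\begin{proof}
Let $\zeta\in\mathbb{T}$ and $0<r<1$. If $p_k\not\equiv0$, we form a polynomial
$q_k$ by replacing each factor $z-a$ of $p_k$ for which $|a|<1$ by
$1-\overline{a}z$. Then $|q_k|=|p_k|$ on $\mathbb{T}$, and $q_k$ has at most
$n_k$ zeros $b$, all with $|b|\geq1$. For such $b$ the distance $|\zeta-tb|$
increases with $t\geq1$, whence $|\zeta-b|\leq|r\zeta-b|/r$. Therefore
\begin{equation*}
\frac{\log|p_k(\zeta)|}{n_k}\leq\frac{\log|q_k(r\zeta)|}{n_k}+\log\frac1r
\leq P[g](r\zeta)+\log\frac1r.
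\end{equation*}
The right-hand side is positive and does not depend on $k$, so
\begin{equation*}
g(\zeta)-P[g](r\zeta)\leq\log\frac1r.
\end{equation*}
Now $g(\zeta)-P[g](r\zeta)$ has integral $0$ over $\mathbb{T}$, and $g=0$ on
$K$. Hence
\begin{equation*}
\int_KP[g](r\zeta)\,d\sigma(\zeta)
=\int_{\mathbb{T}\setminus K}\{g(\zeta)-P[g](r\zeta)\}\,d\sigma(\zeta)
\leq\log\frac1r.
\end{equation*}
Dividing by $1-r^2$ and letting $r\rightarrow1$, we obtain
$\int_KI[g]\,d\sigma\leq1/2$ from Fatou's lemma on $K\times\mathbb{T}$.

Next, let $\xi\in\mathbb{T}\setminus K$ and $\delta=\mathrm{dist}(\xi,K)$. Each
$\zeta\in K$ has the form $\xi e^{it}$ with $\delta\leq|t|\leq\pi$, and then
$|\xi-\zeta|\geq2|t|/\pi$. Thus
\begin{equation*}
\int_K\frac{d\sigma(\zeta)}{|\xi-\zeta|^2}
\leq\frac{\pi}{4}\int_\delta^\infty\frac{dt}{t^2}\leq\frac{1}{3d_K(\xi)}.
\end{equation*}
Since $d_K=0$ on $K$, Tonelli's theorem gives $\int_KI[d_K]\,d\sigma\leq1/3$.
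\end{proof}

\bigskip

\begin{proof}[Proof of Theorem \protect\ref{tool}]
We may assume that $n_1\geq1$, and again write $R_k=f-S_{n_k}$. For any
$\varepsilon\in(0,1)$ the $j$th Taylor coefficient of $f$ is
$O(e^{\varepsilon j/2})$. Since $e^{\varepsilon/2}\sqrt{1-\varepsilon}<1$,
summation of geometric series shows that, for all large $k$,
\begin{equation}
|S_{n_k}|\leq e^{\varepsilon n_k}\text{ on }\mathbb{T},\qquad
|R_k(z)|\leq|z|^{n_k/2}\quad(|z|\leq1-\varepsilon).  \label{taylor}
\end{equation}
In particular, $g=\sup_kn_k^{-1}\log^+|S_{n_k}|$ is bounded on $\mathbb{T}$,
and Proposition \ref{prop} applies. By dominated convergence on
$K\times\mathbb{T}$,
\begin{equation*}
\int_KI[\min\{g+d_K,\varepsilon\}]\,d\sigma\rightarrow0\qquad
(\varepsilon\rightarrow0).
\end{equation*}
We can therefore fix $\varepsilon\in(0,1)$ and a compact set $L\subset K$ of
positive measure such that
\begin{equation}
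I[h]\leq10^{-4}\text{ on }L,\quad\text{where }h=\min\{g+d_K,\varepsilon\}.
\label{small}
\end{equation}
From now on $k$ is large enough for (\ref{taylor}) to hold with this
$\varepsilon$.

The two terms $g$ and $d_K$ each provide an estimate. First, the definition of
$g$ and (\ref{taylor}) give $\log|S_{n_k}|\leq n_kh$ on $\mathbb{T}$. Since
$|f|\leq1$ on $\overline{\omega}_K\cap\mathbb{D}$, by (\ref{saw}) and
(\ref{hyp}), we have
\begin{equation}
|R_k|\leq1+e^{n_kP[h]}\leq2e^{n_kP[h]}\quad\text{on }
\overline{\omega}_K\cap\mathbb{D}.  \label{upper}
\end{equation}
Secondly, let $z=r\xi\in\partial\omega_K$, where $1-\varepsilon<r<1$, so that
$d_K(\xi)=1-r$. The arc $\{\eta\in\mathbb{T}:|\eta-\xi|\leq1-r\}$ has measure
at least $(1-r)/\pi$. On this arc $h\geq\frac23(1-r)$, and the Poisson kernel
at $z$ is at least $1/(4(1-r))$. Also $\log(1/r)\leq3(1-r)$, because
$r\geq1/3$. Hence
\begin{equation}
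P[h](z)\geq\frac{1-|z|}{6\pi}\geq\frac{1}{60}\log\frac{1}{|z|}\qquad
(z\in\partial\omega_K,\ 1-\varepsilon<|z|<1).  \label{lower}
\end{equation}

Since $R_k(z)^2/z^{n_k}$ is holomorphic on $\mathbb{D}$, the function
\begin{equation*}
u_k(z)=\frac{1}{n_k}\log\frac{|R_k(z)|}{2}+\frac12\log\frac{1}{|z|}-31P[h](z),
\end{equation*}
with $u_k(0)=-\infty$, is subharmonic (or identically $-\infty$) there. Its
upper limit from within $\omega_K$ is at most $0$ at each point
$w\in\partial\omega_K$:

\begin{enumerate}
\item[(a)] if $|w|\leq1-\varepsilon$, then $u_k(w)\leq0$ by (\ref{taylor});

\item[(b)] if $1-\varepsilon<|w|<1$, then $u_k(w)\leq0$ by (\ref{upper}) and
(\ref{lower});

\item[(c)] if $|w|=1$, then $w\in K$, so the upper limit of $|R_k|$ is at most
$1+|S_{n_k}(w)|\leq2$, while $P[h]\geq0$.
\end{enumerate}

\noindent By the maximum principle, $u_k\leq0$ on $\omega_K$, and in particular
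on its subset $\omega_L$. Finally, each $z\in\omega_L$ lies in $\Gamma(\zeta)$
for some $\zeta\in L$, so (\ref{cone}) and (\ref{small}) give
\begin{equation*}
31P[h](z)\leq\frac{1550}{10^4}\,(1-|z|)\leq\frac14\log\frac{1}{|z|}.
\end{equation*}
The inequality $u_k(z)\leq0$ thus implies that $|R_k(z)|\leq2|z|^{n_k/4}$ on
$\omega_L$, which completes the proof.
\end{proof}

\end{document}
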